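\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\ve{\varepsilon}
\newcommand\vG{\varGamma}
\newcommand\vL{\varLambda}
\newcommand\vT{\varTheta}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\GG{\mathbb G}
\newcommand\CP{\mathcal P}
\newcommand\CR{\mathcal R}
\newcommand\CZ{\mathcal Z}
\newcommand\FS{\mathfrak S}
\newcommand\Bs{\mathbf s}
\newcommand\Bf{\mathbf f}
\newcommand\Bg{\mathbf g}
\newcommand\BP{\mathbf P}
\newcommand\BQ{\mathbf Q}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\para#1{\par\medskip\textbf{#1}\ \addtocounter{thm}{1}}

\begin{document}
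\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Green functions associated to $G(e,p,n)$]
{Green functions associated to $G(e,p,n)$: \\ a short proof of Shoji's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shoji proved that the transition matrices between his Schur functions and
Hall-Littlewood functions for $G(e,p,n)$ solve the matrix equation
defining Green functions, and he expressed them through the
corresponding matrices for groups $G(e',1,n')$. We derive both results
from the trace of one monomial operator on a symmetric power. The proof
needs neither the conjugacy classes nor the character values of
$G(e,p,n)$, and it applies to every coset of $G(e,p,n)$ in $G(e,1,n)$.
\end{abstract}
\maketitle

\addtocounter{section}{-1}
\section{Introduction}

This paper gives a new proof of the main theorem of Shoji [S2]. Green
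functions of a complex reflection group are defined by a block triangular
factorization of a matrix of fake degrees. For $G(e,1,n)$, Shoji [S1]
identified the triangular factors with transition matrices between Schur
functions and Hall-Littlewood functions. For $W=G(e,p,n)$, and for
certain cosets $\sigma^qW$, he formed $p$-tuples out of the symmetric
functions of the groups $G(e/h,1,n/h)$, and showed that these tuples play
the same role ([S2, Theorem 4.7]). He also deduced a formula for the
Green functions of $W$ in terms of those of the smaller groups
([S2, Proposition 4.9]).

The proof in [S2] passes through power sums. It evaluates twisted traces
on cycles to get a Frobenius formula for $\sigma^qW$, classifies the
$W$-orbits in the coset, compares orders of centralizers, expands a
Cauchy kernel in several pairs of bases, and characterizes the
Hall-Littlewood tuples. We do without these steps. The generating function
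for the twisted Molien series of $G(e,1,n)$ is the trace of a monomial
operator on a symmetric power, and all cycles of this operator have the
same length $h$. The trace is therefore read off from a product, which is
the product for the untwisted series of $G(e/h,1,n/h)$ at $t^h$
(Proposition 1.5). The rest is linear algebra and the orthogonality of
characters of a cyclic group.

Shoji's two results are Theorem 3.5 and Proposition 2.6 below. We obtain
them for every $q$, whereas [S2] assumes that $q$ divides $e$ and that
$e/q$ is prime to $e/p$. Our statement of the theorem restores a complex
conjugation which is lost in the arXiv version of [S2]. It has no effect
when $q=0$ or in type $D_n$, but it is needed in general; see 3.6 and 4.2.
The proof rests on the classical Schur-Weyl duality for $G(e,1,n)$.
The papers [S1] and [S2] are used only for definitions.

Several ingredients come from earlier work. The operator $\tau$ and the
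$p$-tuples are Shoji's, and Lemma 1.3, which we prove here, is essentially
[S2, Lemma 2.9]. The description of characters of $W$ by twisted traces is
found in Stembridge [St] and Halverson-Ram [HR], who evaluate these traces
on individual elements. Computing the trace of a diagram automorphism on
a smaller object is the idea of twining characters [FSS]; Hu and Mathas
[HM] applied it to decomposition numbers in type $G(e,p,n)$. Kato [K]
studies the matrix equation through graded multiplicities, and writing the
invariants of a tensor power as a symmetric power is standard in the
theory of Schur algebras. We know of no proof of the theorem other than
the one in [S2].

\par\bigskip
\begin{center}{\sc Table of contents}\end{center}
\par\medskip
0. \ Introduction\par
1. \ Twisted Molien series for $G(e,1,n)$\par
2. \ Hall-Littlewood functions associated to $G(e,p,n)$\par
3. \ Green functions associated to $G(e,p,n)$\par
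4. \ Examples

\section{Twisted Molien series for $G(e,1,n)$}

\para{1.1.}
Let $\mu_e=\lp\zeta\rp$ be the group of $e$-th roots of unity, and let
$\wt W=G(e,1,n)=\FS_n\ltimes\mu_e^n$ act on $M=\CC^n$ by monomial
matrices. All determinants are taken on $M$. Write $e=pd$, and let
$\eta(w)$ be the $d$-th power of the product of the non-zero entries of
$w$. Then $\eta$ is a linear character of order $p$ with kernel
$W=G(e,p,n)$. Put $\sigma=\diag(\zeta,1,\dots,1)$, so that
$\eta(\sigma)=\zeta^d$. A bar denotes complex conjugation; it fixes $t$
and all other indeterminates.

Let $\CP=\CP_{n,e}$ be the set of tuples
$\al=(\al^{(k)})_{k\in\ZZ/e\ZZ}$ of partitions of total size $n$.
The group $\vG=\ZZ/p\ZZ$ acts on $\CP$ through the powers of $\theta$,
where $(\theta\al)^{(k)}=\al^{(k-d)}$. Let $\vG_\al$ be the stabilizer
of $\al$. It is generated by $c_\al=p/|\vG_\al|$.

For $j\in\vG$, let $h=h_j$ be the order of $j$, and let $\CP^j$ be the
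set of fixed points of $\theta^j$. The element $jd$ generates the
subgroup of order $h$ in $\ZZ/e\ZZ$. Thus $\al\in\CP^j$ if and only if
$\al^{(k)}$ depends only on $k$ modulo $e/h$. Keeping one period gives a
bijection
\[
\CP^j\longrightarrow\CP_{n/h,\,e/h},\qquad \al\mapsto\al\{j\}.
\]
Both sets are empty unless $h$ divides $n$. Note that $d$ divides $e/h$.

\para{1.2.}
For any $\mu_e$-module $U$, the group $\wt W$ acts on $U^{\otimes n}$:
the subgroup $\mu_e^n$ acts factor by factor, and $\FS_n$ permutes the
factors. An operator on $U$ and its $n$-th tensor power will be denoted
by the same letter.

Fix integers $m_k\ge n$ $(k\in\ZZ/e\ZZ)$ with $m_{k+d}=m_k$. Let $V$ have
the basis $v_b^{(k)}$ $(k\in\ZZ/e\ZZ,\ 1\le b\le m_k)$, and let
$\xi\in\mu_e$ multiply $v_b^{(k)}$ by $\xi^k$. The natural action of
$G=\prod_kGL_{m_k}$ on $V^{\otimes n}$ commutes with $\wt W$. Let
$L(m,\lambda)$ be the irreducible $GL_m$-module with highest weight
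$\lambda$, with a fixed highest weight vector. Put
$V_\al=\bigotimes_kL(m_k,\al^{(k)})$, and let $v_\al\in V_\al$ be the
product of the fixed vectors. The character of $V_\al$ is the Schur
function $s_\al(x)=\prod_ks_{\al^{(k)}}(x^{(k)})$, where
$x^{(k)}=(x_1^{(k)},\dots,x_{m_k}^{(k)})$.

Let $Z_\al\subset V^{\otimes n}$ be the space of highest weight vectors
of weight $\al$. Schur-Weyl duality for $\wt W$ (see [SS], and
[M, I, Appendix B] for the characters) states that the $Z_\al$ are the
irreducible $\wt W$-modules, each occurring once, and that there is an
isomorphism of $\wt W\times G$-modules
\begin{equation*}\tag{1.2.1}
\bigoplus_{\al\in\CP}Z_\al\otimes V_\al\simeq V^{\otimes n},\qquad
v\otimes gv_\al\mapsto gv\quad(v\in Z_\al,\ g\in G).
\end{equation*}
We write $\chi^\al$ for the character of $Z_\al$.

Define $\tau\in GL(V)$ by $\tau v_b^{(k)}=v_b^{(k+d)}$. It normalizes $G$
and maps $Z_\al$ onto $Z_{\theta\al}$. On $V^{\otimes n}$ we have
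\begin{equation*}\tag{1.2.2}
w\tau=\eta(w)\,\tau w\qquad(w\in\wt W),
\end{equation*}
as one sees for $w\in\FS_n$ and for $w=\sigma$. For $\al\in\CP^j$, put
$\psi_\al^j(w)=\Tr(\tau^jw,Z_\al)$. Then $\psi_\al^0=\chi^\al$, and
(1.2.2) gives
\begin{equation*}\tag{1.2.3}
\psi^j_{\theta\al}(w)=\eta(w)\psi^j_\al(w),\qquad
\psi_\al^j(\sigma\iv w\sigma)=\zeta^{jd}\psi_\al^j(w).
\end{equation*}

Let $D_x$ be the operator multiplying $v_b^{(k)}$ by $x_b^{(k)}$. Given
$j$, we define variables $X_b^{(k)}$, with $k$ taken modulo $e/h$, as the
product of the $h$ variables $x_b^{(k')}$ such that
$k'\equiv k\pmod{e/h}$.

\begin{lem}
For $w\in\wt W$ and $j\in\vG$,
\[
\Tr(D_x\tau^jw,V^{\otimes n})
 =\sum_{\al\in\CP^j}\psi_\al^j(w)\,s_{\al\{j\}}(X).
\]
\end{lem}

\begin{proof}
Let $\rho:V_\al\to V_{\theta\al}$ move the $k$-th tensor factor to the
place $k+d$. Then $\rho(gv_\al)=(\tau g\tau\iv)v_{\theta\al}$ for
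$g\in G$, while $\tau(gv)=(\tau g\tau\iv)\tau v$ for $v\in Z_\al$. So
$\tau$ corresponds to $\tau\otimes\rho$ under (1.2.1). Only the summands
with $\al\in\CP^j$ contribute to the trace, and each gives
$\psi_\al^j(w)\Tr(D_x\rho^j,V_\al)$.

Choose a basis of weight vectors in each $L(m,\lambda)$. Then $\rho^j$
permutes the product basis of $V_\al$, and it fixes $\bigotimes_kf_k$
exactly when $f_k$ depends only on $k$ modulo $e/h$. The eigenvalue of
$D_x$ on such a vector is
$\prod_{k\bmod e/h}(X^{(k)})^{\operatorname{wt}(f_k)}$, and these
monomials add up to $s_{\al\{j\}}(X)$.
\end{proof}

\para{1.4.}
For functions $f,g$ on $\wt W$, put
\[
[f,g]=\frac1{|\wt W|}\sum_{w\in\wt W}\frac{\ol{f(w)}\,g(w)}{\det(1-tw)},
\qquad H_{\al,\be}(t)=[\chi^\al,\chi^\be].
\]
Since $\det(1-tw)\iv=\sum_lt^l\Tr(w,S^lM)$, the coefficient of $t^l$ in
$H_{\al,\be}(t)$ is the multiplicity of $Z_\al$ in $Z_\be\otimes S^lM$.
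Hence $H_{\al,\be}\in\RR(t)$ and $H_{\al,\be}(0)=\delta_{\al,\be}$. We
use the letter $H$ for every group $G(e',1,n')$; the subscripts show
which group is meant. The next proposition is the main step.

\begin{prop}
Let $\al\in\CP^j$ and $\be\in\CP^{j'}$. Then
\[
[\psi_\al^j,\psi_\be^{j'}]=
\begin{cases}
H_{\al\{j\},\be\{j\}}(t^{h_j})&\text{ if } j=j',\\
0&\text{ otherwise}.
\end{cases}
\]
\end{prop}

\begin{proof}
By (1.2.3), the substitution $w\mapsto\sigma\iv w\sigma$ multiplies the
sum by $\zeta^{(j'-j)d}$. So the sum vanishes if $j\ne j'$. Assume that
$j=j'$, and put $h=h_j$.

Let $V'$ be a copy of $V$ on which $\xi\in\mu_e$ multiplies $v_b^{(k)}$
by $\xi^{-k}$. The matrices of $w$ on $V'^{\otimes n}$ and on
$V^{\otimes n}$ are complex conjugate. On $\CC[u]$, let $\xi$ multiply
$u^l$ by $\xi^l$, and let $D_t$ multiply it by $t^l$. Then
$\CC[u]^{\otimes n}$ is the symmetric algebra of $M$. Take a second set
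of variables $y$, with products $Y$, and put
\[
F=V'\otimes V\otimes\CC[u],\qquad
A=D_x\tau^j\otimes D_y\tau^j\otimes D_t.
\]
Traces are computed degree by degree in $u$, as power series in $t$.
Lemma 1.3 and its complex conjugate give
\begin{equation*}\tag{1.5.1}
\sum_{\al,\be\in\CP^j}[\psi_\al^j,\psi_\be^j]\,
   s_{\al\{j\}}(X)s_{\be\{j\}}(Y)
 =\frac1{|\wt W|}\sum_{w\in\wt W}\Tr(Aw,F^{\otimes n}).
\end{equation*}

The space $E=F^{\mu_e}$ has the basis
$v_b^{(k+l)}\otimes v_{b'}^{(k)}\otimes u^l$, where $k\in\ZZ/e\ZZ$ and
$l\ge0$. The operator $A$ acts on such a vector by replacing $k$ with
$k+jd$ and multiplying by $t^lx_b^{(k+l+jd)}y_{b'}^{(k+jd)}$. So it
permutes the basis up to scalars, in cycles of length $h$. The cycles are
indexed by $b,b',l$ and $k$ modulo $e/h$, and the product of the scalars
along a cycle is $t^{hl}X_b^{(k+l)}Y_{b'}^{(k)}$.

Averaging over $\wt W$ projects $F^{\otimes n}$ onto the $A$-stable
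subspace $(E^{\otimes n})^{\FS_n}\simeq S^nE$. Thus (1.5.1) equals
$\Tr(A,S^nE)$. A monomial in the basis of $E$ contributes to this trace
exactly when it is a product of whole cycles. Therefore (1.5.1) is the
part of degree $n/h$ in $X$ of
\begin{equation*}\tag{1.5.2}
\prod_{k\bmod e/h}\ \prod_{l\ge0}\ \prod_{b,b'}
 \frac1{1-t^{hl}X_b^{(k+l)}Y_{b'}^{(k)}}.
\end{equation*}

Now apply this conclusion to the group $G(e/h,1,n/h)$ with $j=0$, taking
$X,Y,t^h$ in place of $x,y,t$. It shows that the same part of the same
product equals
\[
\sum_{\al,\be\in\CP^j}H_{\al\{j\},\be\{j\}}(t^h)\,
  s_{\al\{j\}}(X)s_{\be\{j\}}(Y).
\]
These products of Schur functions are linearly independent, as
$m_k\ge n$. Comparison with (1.5.1) proves the proposition.
\end{proof}

\section{Hall-Littlewood functions associated to $G(e,p,n)$}

\para{2.1.}
We begin with the definitions for $\wt W$. Let $\Xi_{n,e}$ be the
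$\CC(t)$-space with basis $s_\al$ $(\al\in\CP)$. We give it the
sesquilinear form, linear in the first variable, such that
\begin{equation*}\tag{2.1.1}
\lp s_\al,s_\be\rp=H_{\al,\be}(t).
\end{equation*}
This is the form of [S2, (3.6.2)], written in the Schur basis. Indeed,
let $w$ run over representatives of the classes of $\wt W$, with
centralizers of order $z_w$. In that form the power sums
$p_w=\sum_\al\chi^\al(w)s_\al$ are orthogonal, and
$\lp p_w,p_w\rp=z_w\det(1-tw)\iv$. Since
$s_\al=\sum_wz_w\iv\ol{\chi^\al(w)}p_w$, this is the same as (2.1.1).

Let $\theta$ act by $x_b^{(k)}\mapsto x_b^{(k+d)}$, so that
$\theta s_\al=s_{\theta\al}$. It preserves the form, because
$\chi^{\theta\al}=\eta\chi^\al$.

\para{2.2.}
Fix an integer $r>0$. The symbol of $\al$ is the array of the numbers
$\al_b^{(k)}+r(m_k-b)$, where $1\le b\le m_k$. We write $\al\sim\be$,
and call $\al,\be$ similar, if their symbols have the same multiset of
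entries. Clearly $\theta\al\sim\al$. Let $a(\al)$ be the sum of the
minima of all unordered pairs of entries of the symbol, minus the same
sum for the tuple of empty partitions. Fix a total order on the
similarity classes along which $a$ is weakly decreasing, and write
$\be<\al$ if the class of $\be$ strictly precedes that of $\al$.

We call a matrix \emph{block diagonal} if its $(\al,\be)$-entry vanishes
unless $\al\sim\be$. We call it \emph{unitriangular} if it differs from
the identity matrix only in entries with $\be<\al$.

\par\medskip\noindent
(2.2.1) \ A non-singular matrix has at most one factorization
$A\varDelta\,{}^tB$ with $A,B$ unitriangular and $\varDelta$ block
diagonal.
\par\medskip\noindent
In fact, given two of them,
$A_1\iv A\varDelta=\varDelta_1\,{}^t(B\iv B_1)$ is both block lower and
block upper triangular. So it equals $\varDelta$ and $\varDelta_1$, and
then $A=A_1$, $B=B_1$.

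The principal minors of $H(t)$ are non-zero since $H(0)=I$. Hence block
Gaussian elimination gives such a factorization
$H=K^+\varDelta\,{}^tK^-$ over $\RR(t)$. Define $P_\al^\pm(x;t)$ by
\begin{equation*}\tag{2.2.2}
s_\al=\sum_\be K^\pm_{\al,\be}(t)P_\be^\pm.
\end{equation*}
By (2.2.1), these are the only two bases which are unitriangular with
respect to the $s_\al$ and satisfy $\lp P^+_\al,P^-_\be\rp=0$ for
$\al\not\sim\be$. These two properties characterize the Hall-Littlewood
functions of $\wt W$ ([S1, Proposition 4.8]), and the $K^\pm_{\al,\be}$
are its Kostka functions. As $\theta$ preserves the form and each
similarity class, uniqueness gives $\theta P^\pm_\al=P^\pm_{\theta\al}$.

\para{2.3.}
Let $j\in\vG$ and $h=h_j$. For $\al\in\CP^j$, the symbol of $\al$
consists of $h$ copies of the symbol of $\al\{j\}$. So the bijection
$\al\mapsto\al\{j\}$ matches similarity classes, and counting pairs gives
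$a(\al)=h^2a(\al\{j\})+(h-1)n/2$. Our order thus induces an order on the
classes of $\CP_{n/h,e/h}$ of the kind required in 2.2, and we use this
order for $G(e/h,1,n/h)$.

Let $\Xi^j$ be the space $\Xi_{n/h,e/h}$ in the variables $X$ (it is zero
if $h\nmid n$). Let $\lp\ ,\ \rp_j$ be its form, with $t^h$ in place of
$t$. Again $\theta$ acts by adding $d$ to the upper index of the
variables, and preserves the form. By a \emph{family} $f$ we mean a
choice of a basis $\{f_\al^j\mid\al\in\CP^j\}$ of each $\Xi^j$ such that
$\theta f^j_\al=f^j_{\theta\al}$. By 2.1 and 2.2, applied to the groups
$G(e/h,1,n/h)$, we have the families
\[
s_\al^j=s_{\al\{j\}}(X),\qquad P_\al^{\pm,j}=P^\pm_{\al\{j\}}(X;t^h).
\]

\para{2.4.}
Fix any integer $q$, and put $\ve=\zeta^{qd}$. Let $\CR$ be a set of
representatives for those $\theta$-orbits in $\CP$ on which
$\ve^{c_\al}=1$, that is, $qc_\al\equiv0\pmod p$. Let $\CZ$ be the set of
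pairs $z=(\al,\phi)$, where $\al\in\CR$ and $\phi$ is a linear character
of $\vG_\al$. The relations $\sim$, $<$ and the function $a$ are defined
on $\CZ$ through $\al$. We always write $z=(\al,\phi)$ and
$z'=(\al',\phi')$.

Put $\vT=\sum_{i\in\vG}\ve^i\theta^i$. Following [S2, 2.10, 3.9], we
attach to a family $f$ the $p$-tuples
$\Bf_z=(f_z^j)_{j\in\vG}\in\bigoplus_j\Xi^j$, where $f_z^j=0$ for
$j\notin\vG_\al$ and
\begin{equation*}\tag{2.4.1}
f_z^j=\phi(j)\sum_{i=0}^{c_\al-1}\ve^if^j_{\theta^i\al}
     =\frac{\phi(j)}{|\vG_\al|}\,\vT f_\al^j\qquad(j\in\vG_\al).
\end{equation*}
The tuples $\Bs_z$ and $\BP_z^\pm$ are Shoji's Schur functions and
Hall-Littlewood functions for $\sigma^qW$. On tuples we use the form
$\lp(u^j),(v^j)\rp=p\iv\sum_j\lp u^j,v^j\rp_j$.

Given matrices $A^j$ indexed by $\CP^j$, one for each $j\in\vG$, we
define a matrix $A^\sharp$ indexed by $\CZ$:
\begin{equation*}\tag{2.4.2}
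A^\sharp_{z,z'}=\frac1{|\vG_\al||\vG_{\al'}|}
 \sum_{j\in\vG_\al\cap\vG_{\al'}}\phi(j)\ol{\phi'(j)}
 \sum_{i\in\vG}\ve^{-i}A^j_{\al,\theta^i\al'}.
\end{equation*}

\begin{lem}
Let $f$ and $g$ be families.
\begin{enumerate}
\item If every $A^j$ is the identity matrix (resp.\ block diagonal,
unitriangular), then so is $A^\sharp$.
\item If $A^j_{\al,\be}=\lp f_\al^j,g_\be^j\rp_j$, then
$\lp\Bf_z,\Bg_{z'}\rp=A^\sharp_{z,z'}$.
\item If $f_\al^j=\sum_\be A^j_{\al,\be}g_\be^j$, then
$\Bf_z=\sum_{z'}A^\sharp_{z,z'}\Bg_{z'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For identity matrices, the inner sum in (2.4.2) is
$\delta_{\al,\al'}|\vG_\al|$, because $\ve^i=1$ for $i\in\vG_\al$.
Orthogonality of the characters of $\vG_\al$ gives $A^\sharp=I$. The
other two statements follow by linearity, since $\theta^i\al'\sim\al'$.

(ii) The form is $\theta$-invariant, so
$\lp\vT f^j_\al,\vT g^j_{\al'}\rp_j
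 =p\sum_{i\in\vG}\ve^{-i}A^j_{\al,\theta^i\al'}$.
Now use (2.4.1).

(iii) Take the $j$-th component of the right hand side, and sum over
$\phi'$ first. By orthogonality the result is $0$ if $j\notin\vG_\al$.
Otherwise it is
\begin{equation*}\tag{2.5.1}
\frac{\phi(j)}{|\vG_\al|}\sum_{\al'\in\CR\cap\CP^j}\frac1{|\vG_{\al'}|}
 \sum_{i\in\vG}A^j_{\al,\theta^i\al'}\,\ve^{-i}\vT g^j_{\al'}.
\end{equation*}
From $\vT\theta=\ve\iv\vT$ we get
$\ve^{-i}\vT g^j_\be=\vT g^j_{\theta^i\be}$ for all $\be\in\CP^j$. Taking
$i=c_\be$ shows that $\vT g_\be^j=0$ when the orbit of $\be$ does not
meet $\CR$. Hence the double sum in (2.5.1) is
$\sum_{\be\in\CP^j}A^j_{\al,\be}\vT g^j_\be=\vT f_\al^j$, and (2.5.1)
equals $f^j_z$.
\end{proof}

The reduction to the groups $G(e/h,1,n/h)$ is now immediate.

\begin{prop}
The sets $\{\Bs_z\}$, $\{\BP^+_z\}$ and $\{\BP^-_z\}$ are bases of one
and the same space. The matrices $K_\pm(t)=(K^\pm_{z,z'}(t))$ defined by
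$\Bs_z=\sum_{z'}K^\pm_{z,z'}(t)\BP^\pm_{z'}$ are unitriangular, and
\begin{equation*}\tag{2.6.1}
K^\pm_{z,z'}(t)=\frac1{|\vG_\al|}
 \sum_{j\in\vG_\al\cap\vG_{\al'}}\phi(j)\ol{\phi'(j)}
 \sum_{i=0}^{c_{\al'}-1}\ve^{-i}
 K^\pm_{\al\{j\},(\theta^i\al')\{j\}}(t^{h_j}).
\end{equation*}
The matrix $\vL(t)$ with entries $\vL_{z,z'}=\lp\BP^+_{z'},\BP^-_z\rp$ is
block diagonal.
\end{prop}

\begin{proof}
By Lemma 2.5 (i), (ii), the Gram matrix of the $\Bs_z$ is the identity at
$t=0$. So the $\Bs_z$ are linearly independent. The same two parts show
that $\vL(t)$ is block diagonal. Next apply (i) and (iii) to the
unitriangular matrices
$A^j_{\al,\be}=K^\pm_{\al\{j\},\be\{j\}}(t^{h_j})$. We get
$\Bs_z=\sum_{z'}A^\sharp_{z,z'}\BP^\pm_{z'}$ with $A^\sharp$
unitriangular, hence invertible. Thus the $\BP_z^\pm$ form a basis of the
span of the $\Bs_z$, and $K_\pm=A^\sharp$. This is (2.6.1), since the
terms of the inner sum in (2.4.2) have period $c_{\al'}$ in $i$.
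\end{proof}

\section{Green functions associated to $G(e,p,n)$}

\para{3.1.}
The coset $\sigma^qW$ is the set of $w\in\wt W$ with $\eta(w)=\ve$. For
$z\in\CZ$, let $Z_z=Z_{\al,\phi}$ be the subspace of $Z_\al$ on which
$\tau^j$ acts by $\phi(j)$ for all $j\in\vG_\al$. For these $j$ we have
$\ve^j=1$, so $\tau^j$ commutes with $W$ and with $\sigma^q$ by (1.2.2).
Thus $Z_z$ is a module for the group generated by $W$ and $\sigma^q$.
Its character is
\begin{equation*}\tag{3.1.1}
\wt\chi^z(w)=\frac1{|\vG_\al|}\sum_{j\in\vG_\al}\ol{\phi(j)}\,\psi_\al^j(w),
\end{equation*}
because $|\vG_\al|\iv\sum_j\ol{\phi(j)}\tau^j$ projects $Z_\al$ onto
$Z_z$.

\begin{prop}
For $z,z'\in\CZ$,
\[
\frac1{|W|}\sum_{w\in\sigma^qW}
 \frac{\ol{\wt\chi^z(w)}\,\wt\chi^{z'}(w)}{\det(1-tw)}
 =\lp\Bs_z,\Bs_{z'}\rp.
\]
\end{prop}

\begin{proof}
The characteristic function of $\sigma^qW$ is
$p\iv\sum_{i\in\vG}\ve^{-i}\eta^i$, and $|\wt W|=p|W|$. By (3.1.1) and
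(1.2.3), the left hand side is therefore
\[
\frac1{|\vG_\al||\vG_{\al'}|}
 \sum_{j\in\vG_\al}\sum_{j'\in\vG_{\al'}}\phi(j)\ol{\phi'(j')}
 \sum_{i\in\vG}\ve^{-i}\,[\psi^j_\al,\psi^{j'}_{\theta^i\al'}].
\]
By Proposition 1.5 and (2.1.1), the bracket vanishes for $j\ne j'$ and
equals $\lp s^j_\al,s^j_{\theta^i\al'}\rp_j$ for $j=j'$. So the sum is
$\lp\Bs_z,\Bs_{z'}\rp$ by Lemma 2.5 (ii).
\end{proof}

\para{3.3.}
The proposition also recovers the known parametrization of the characters
of $W$. For $q=0$ and $t=0$, it says that the characters of the
$W$-modules $Z_{\al,\phi}$ are orthonormal, where $\al$ runs over
representatives of all $\theta$-orbits. So these modules are irreducible
and distinct. There are no others, since every irreducible $W$-module
occurs in some $Z_\al$, and $\tau:Z_\al\to Z_{\theta\al}$ is a
$W$-isomorphism. By (1.2.2), $\sigma^q$ maps $Z_{\al,\phi}$ onto
$Z_{\al,\phi'}$ with $\phi'(j)=\ve^{-j}\phi(j)$. Hence, for any $q$, the
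$\wt\chi^z$ $(z\in\CZ)$ consist of one extension of each
$\sigma^q$-stable irreducible character of $W$. They are the extensions
chosen in [S2, 2.8].

\para{3.4.}
Let $N^*$ be the number of reflections in $W$, and put
\[
\GG(t)=t^{N^*}(\ve t^{dn}-1)\prod_{i=1}^{n-1}(t^{ei}-1).
\]
The matrix $\Omega'_q=(\omega'_{z,z'})$ of fake degrees
([S2, (4.2.1), (4.3.1)]) is defined by
\[
\omega'_{z,z'}=\frac{\GG(t)}{|W|}\sum_{w\in\sigma^qW}
 \frac{\wt\chi^z(w)\,\ol{\wt\chi^{z'}(w)}}{\det(t-w)}.
\]
Let $T=\diag(t^{a(z)})$. The equation defining the Green functions of
$\sigma^qW$ is
\begin{equation*}\tag{3.4.1}
P'\vL'\,{}^tP''=\Omega'_q,
\end{equation*}
where $\vL'$ is required to be block diagonal, and $P'T\iv$, $P''T\iv$ to
be unitriangular. Using the matrices of Proposition 2.6, we put
\[
\wt K_\pm(t)=K_\pm(t\iv)\,T,\qquad
\wt\vL(t)=t^{-n}\GG(t)\,T\iv\vL(t\iv)\,T\iv.
\]

\begin{thm}[Shoji]
For every integer $q$,
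\[
\ol{\wt K_-(t)}\;\wt\vL(t)\;{}^t\wt K_+(t)=\Omega_q'.
\]
The matrices $P'=\ol{\wt K_-(t)}$, $\vL'=\wt\vL(t)$, $P''=\wt K_+(t)$
form the unique solution of \textup{(3.4.1)}. If $\ve=\pm1$, in
particular if $q=0$ or $p\le2$, then $\wt K_\pm(t)$ has entries in
$\RR(t)$ and the bar may be omitted.
\end{thm}

\begin{proof}
In $\lp\Bs_{z'},\Bs_z\rp$, expand the first argument in the basis $\BP^+$
and the second in the basis $\BP^-$. Together with Proposition 3.2 this
gives
\begin{equation*}\tag{3.5.1}
\bigl(\,\ol{K_-(t)}\,\vL(t)\,{}^tK_+(t)\bigr)_{z,z'}
 =\frac1{|W|}\sum_{w\in\sigma^qW}
  \frac{\wt\chi^z(w)\,\ol{\wt\chi^{z'}(w)}}{\det(1-tw)}.
\end{equation*}
Replace $t$ by $t\iv$ and multiply by $t^{-n}\GG(t)$. Since
$t^n\det(1-t\iv w)=\det(t-w)$, we obtain the asserted identity. The three
factors have the required shape by Proposition 2.6. The matrix (3.5.1) is
the identity at $t=0$, so $\Omega'_q$ is non-singular, and uniqueness
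follows from (2.2.1).

Finally let $\ve=\pm1$. The inner sum in (2.6.1) is then real, and it is
the same for $j$ and $-j$. So complex conjugation only permutes the terms
of the outer sum.
\end{proof}

\para{Remarks 3.6.}
These remarks compare our statements with those of [S2]. They are not
used in the proofs.

(i) Let $\varPhi$ and $\varPhi'$ be the matrices $(\phi(j))$ and
$(\phi'(j))$, with columns indexed by $j\in\vG_{\al'}$. Let $L$ be the
diagonal matrix of the inner sums in (2.6.1). Entries of $\varPhi$ and
$L$ with $j\notin\vG_\al$ are taken to be $0$. As
$(\varPhi')\iv=|\vG_{\al'}|\iv\,{}^t\ol{\varPhi'}$, formula (2.6.1) says
that the $(\al,\al')$-block of $K_\pm$ is
$|\vG_{\al'}||\vG_\al|\iv\varPhi L(\varPhi')\iv$. This is
[S2, Proposition 4.9], where the parameter $t^{h_j}$ of [S2, (3.3.7)] is
left implicit.

(ii) In [S2, 3.8], the form on tuples is defined by declaring the tuples
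of two dual families to be dual. By Lemma 2.5 (i), (ii), it is our form.
The matrix $\vL(t)$ is introduced in [S2, 4.5] as $D(t)\iv$, where $D(t)$
is the coefficient matrix of the Cauchy kernel
$\sum_z\BP_z^+(x)\ol{\BQ_z^-}(y)$. This means that
$\ol{\BQ_z^-}=\sum_{z'}D_{z,z'}\ol{\BP^-_{z'}}$, where $\BQ^-$ is the
basis dual to $\BP^+$. The duality reads $D\vL=I$ for our $\vL$, so the
two definitions agree.

(iii) We normalized the form by its values on power sums, as in the proof
of [S2, Theorem 4.7]. This agrees with the duality
$\lp q_{\al,+},m_\be\rp=\delta_{\al,\be}$ if the functions
$q^{(k)}_{\pm}$ are formed with $x^{(k\mp1)}$, as in [S3, (2.5.1)]. With
$x^{(k\pm1)}$, as in [S2, (3.1.1)], the matrix $H$ is transposed, which
only exchanges the labels $+$ and $-$.

(iv) Theorem 3.5 corrects two slips in the arXiv version of [S2]. The
matrix $T\iv\vL(t\iv)T$ after [S2, (4.6.3)] should be
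$T\iv\vL(t\iv)T\iv$. The bar on the first factor is present in
[S2, (4.5.3)], but is missing from (4.6.2) onwards.

\section{Examples}

\para{4.1.}
Let $e=p=2$ and $q=0$, so that $W$ is the Weyl group of type $D_n$. The
matrices $H$ are symmetric, so the signs $\pm$ can be dropped. If neither
$\al$ nor $\al'$ is fixed by $\theta$, then (2.6.1) reads
$K_{z,z'}=K_{\al,\al'}+K_{\al,\theta\al'}$. If $\al=(\lambda;\lambda)$
and $\al'=(\mu;\mu)$, it reads
\[
K_{z,z'}(t)=\tfrac12\bigl(K_{\al,\al'}(t)
   +\phi(1)\phi'(1)K_{\lambda,\mu}(t^2)\bigr).
\]
Here $1$ is the generator of $\vG=\ZZ/2\ZZ$, and $K_{\lambda,\mu}$ is the
Kostka function of $\FS_{n/2}$.

\para{4.2.}
We show that the bar in Theorem 3.5 cannot be dropped in general. Take
$e=p=3$, $n=2$ and $q=1$, a case allowed in [S2]. All $\vG_\al$ are
trivial, and we may take $\CZ=\{z_1,z_2,z_3\}$ with
\[
z_1=(1^2;-;-),\qquad z_2=(1;1;-),\qquad z_3=(2;-;-).
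\]
The $a$-values are $3,1,0$. The corresponding modules are the sign of the
underlying permutation, $M$, and the trivial module. We have
$W\simeq\FS_3$, and the coset $\sigma W$ contains the scalar matrix
$\zeta^2$, which acts on the three modules by $1,\zeta^2,1$.

Put $u=\zeta^2t$ and $N=(1-u^2)\iv(1-u^3)\iv$. The fake degree of the
reflection representation of $\FS_3$ is $t+t^2$. So the entries of
(3.5.1) at $(z_1,z_1)$ and $(z_2,z_1)$ are $N$ and $\zeta^2(u+u^2)N$.
Their quotient is the $(z_2,z_1)$-entry of the first factor, that is,
\[
\ol{K^-_{z_2,z_1}(t)}=\zeta t+t^2.
\]
Thus $K_-(t)\ne\ol{K_-(t)}$. By the uniqueness of the solution of
(3.4.1), the identity without the bar fails in this case.

\begin{thebibliography}{FSS}

\bibitem[FSS]{FSS} J. Fuchs, B. Schellekens and C. Schweigert,
From Dynkin diagram symmetries to fixed point structures,
Comm. Math. Phys. {\bf 180} (1996), 39--97.

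\bibitem[HR]{HR} T. Halverson and A. Ram,
Murnaghan-Nakayama rules for characters of Iwahori-Hecke algebras of the
complex reflection groups $G(r,p,n)$,
Canad. J. Math. {\bf 50} (1998), 167--192.

\bibitem[HM]{HM} J. Hu and A. Mathas,
Decomposition numbers for Hecke algebras of type $G(r,p,n)$: the
$(\varepsilon,q)$-separated case, arXiv:1004.3928.

\bibitem[K]{K} S. Kato,
A homological study of Green polynomials, arXiv:1111.4640.

\bibitem[M]{M} I. G. Macdonald,
\emph{Symmetric functions and Hall polynomials}, second edition,
Clarendon Press, Oxford, 1995.

\bibitem[SS]{SS} M. Sakamoto and T. Shoji,
Schur-Weyl reciprocity for Ariki-Koike algebras,
J. Algebra {\bf 221} (1999), 293--314.

\bibitem[S1]{S1} T. Shoji,
Green functions associated to complex reflection groups,
J. Algebra {\bf 245} (2001), 650--694.

\bibitem[S2]{S2} T. Shoji,
Green functions associated to complex reflection groups, II,
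J. Algebra {\bf 258} (2002), 563--598. Our citations refer to the version
arXiv:math/0105053.

\bibitem[S3]{S3} T. Shoji,
Kostka functions associated to complex reflection groups and a conjecture
of Finkelberg-Ionov, arXiv:1702.02711.

\bibitem[St]{St} J. R. Stembridge,
On the eigenvalues of representations of reflection groups and wreath
products, Pacific J. Math. {\bf 140} (1989), 353--396.

\end{thebibliography}
\end{document}
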